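\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\supp}{supp}

\title[Extension of Whitney jets by mollification]
{Extension of Whitney jets by mollified Taylor polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the extension theorem of Rainer and Schindl for ultradifferentiable Whitney jets of Roumieu type. The extension is a telescoping series of mollified Taylor polynomials. A single estimate shows both that the series converges and that its sum has the prescribed jet; no Whitney covering or partition of unity is used. The proof needs only one weight sequence instead of a weight matrix, and no condition of moderate growth.
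\end{abstract}

\maketitle

\section{Introduction}

By Whitney's theorem \cite{Whitney}, a jet $F=(F^\al)_{\al\in\N^n}$ on a closed set $E\subseteq\R^n$ comes from a smooth function as soon as its remainders $R^p_aF$ are as small as Taylor's formula demands. In the ultradifferentiable version of the problem these data are measured by a positive sequence $M=(M_k)$. One calls $F$ a \emph{Whitney jet of class $\cB^{\{M\}}$} if, for some $C,\rho>0$ and all $a,b\in E$,
\begin{align}
 |F^\al(a)| &\le C\rho^{|\al|}M_{|\al|}, && \al\in\N^n, \label{jet1}\\
 |(R^p_aF)^\al(b)| &\le C\rho^{p+1}M_{p+1}\frac{|b-a|^{p+1-|\al|}}{(p+1-|\al|)!}, && p\in\N,\ |\al|\le p. \label{jet2}
\end{align}
One then asks for an extension in $\cB^{\{N\}}(\R^n)$, that is, one whose derivatives obey bounds like \eqref{jet1} on all of $\R^n$ with respect to a second sequence $N$.

Bruna \cite{Bruna} treated the case $M=N$ and Chaumat and Chollet \cite{CC} the mixed case. Besides convexity conditions, both papers assume \emph{moderate growth}, $M_{j+k}\le B^{j+k}M_jM_k$. Rainer and Schindl \cite{RS} relaxed these assumptions by working with \emph{admissible} families $\fN$ of sequences. With each $N\in\fN$ they associate a sequence $S$, its \emph{descendant}. Their main result \cite[Theorem 5.3]{RS} says that every Whitney jet of class $\cB^{\{S\}}$ on a compact set has an extension in $\cB^{\{N'\}}(\R^n)$ for some $N'\in\fN$.

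Their proof follows the plan of \cite{CC}. One covers $\R^n\setminus E$ by Whitney balls and constructs a subordinate partition of unity with sharp bounds. With it one glues Taylor polynomials whose degree is a counting function of the distance to $E$. The errors caused by changing the base point and the degree are estimated separately, and finally one checks smoothness across $E$. Along the way $N$ is replaced several times by a larger member of $\fN$. The later results for weight functions in \cite{RS1}, their streamlined proof in \cite{RS2}, and the account in the survey \cite{Survey} rest on the same construction.

Our aim is a simpler proof. We mollify the Taylor polynomials of degree $p-1$ with respect to their base point, at one fixed scale for each $p$, and obtain smooth functions $u_p$ on $\R^n$. The extension is
\begin{equation}\label{shape}
 f=u_1+\sum_{p\ge1}\varphi_p\,(u_{p+1}-u_p),
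\end{equation}
where $\varphi_p$ is a mollified indicator function of a neighborhood of $E$. One estimate, Proposition \ref{key}, bounds the terms of the series and identifies the jet of its sum. Smoothness across $E$ is automatic, since the series converges uniformly with all derivatives. The resulting Theorem \ref{main} contains the theorem of Rainer and Schindl, with $N'=N$. Its proof uses no result from the papers above, nor Whitney's theorem.

Moderate growth disappears for the following reason. In \cite{RS} the derivatives of a cut-off function are bounded by a member of $\fN$ times a large factor depending on the scale. Products of cut-off functions produce powers of this factor, and conditions of moderate growth type are used to absorb them. We keep instead the bounds $\prod_{i\le k}\max\{t,N_i/N_{i-1}\}$, where $t$ encodes the scale. They pass through the Leibniz rule without any such factor, and we compare them with $N_k$ only once, at the end.

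The ingredients have well-known sources. Series of the shape \eqref{shape}, with interpolation polynomials in place of $u_p$, were used by Paw\l ucki and Ple\'sniak \cite{PP} on sets with Markov's property. Taylor polynomials of growing degree, and their averaging over nearby base points, come from Dyn'kin's almost analytic extensions \cite{Dynkin}; see also \cite{FNRS}. Our mollifiers are the classical infinite convolutions \cite[Theorem 1.3.5]{Hormander}, with the first factors of equal width, as in the cut-off functions of \cite{Bruna,CC,RS}. What we add is the way these are combined and estimated.

The proof is complete at the end of Section \ref{sec:main}. The two remaining subsections are supplements. There we remove the last regularity assumption on $N$ (Theorem \ref{general}). We deduce that the condition found by Schmets and Valdivia \cite{SV} for $E=\{0\}$ characterizes the extension property for all closed sets (Theorem \ref{char}). To our knowledge these two statements are new. All classes in this paper are of Roumieu type.

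\section{Weights}

\subsection{Weight sequences and weight matrices}

We write $a_k\lesssim b_k$ if $a_k/b_k$ is bounded. A \emph{weight sequence} is a sequence $N_k=\nu_0\nu_1\cdots\nu_k$ with $1=\nu_0\le\nu_1\le\cdots$ and $\nu_k\to\infty$. It is \emph{non-quasianalytic} if $\sum_k1/\nu_k<\infty$.

A \emph{weight matrix} $\fN$ is a pointwise totally ordered family of weight sequences. It is \emph{admissible} \cite[Definition 4.6]{RS} if:
\begin{enumerate}
\item[(a)] every $N\in\fN$ is non-quasianalytic and satisfies, for some $D>0$,
\begin{equation}\label{regular}
 \frac{\nu_{k+1}}{\nu_k}\le D+1+D\,\frac{\nu_{k+1}}{k+1}\sum_{i\ge k+1}\frac1{\nu_i},\qquad k\in\N;
\end{equation}
\item[(b)] any $N,N'\in\fN$ satisfy $\nu_k\lesssim\nu'_k$ or $\nu'_k\lesssim\nu_k$, and for every $N\in\fN$ there are $N',N''\in\fN$ with $\nu_k\lesssim (N'_k)^{1/k}$ and $\nu_{2k}\lesssim\nu''_k$.
\end{enumerate}
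We shall not use (b). From now on $N$ is a fixed non-quasianalytic weight sequence.

\subsection{The descendant}

For $p\ge1$ put
\[
 \tau_p:=\frac p{\nu_p}+\sum_{i\ge p}\frac1{\nu_i},\qquad
 \si_p:=\frac p{\tau_p},\qquad S_p:=\si_1\cdots\si_p,\qquad S_0:=1.
\]
The sequence $S$ is the \emph{descendant} of $N$. It was introduced in \cite{RS}, after an idea of Petzsche \cite{Petzsche}. The normalization in \cite{RS} is $\tau_1^pS_p$, which defines the same class of jets.

Clearly $\si_p\le\nu_p$. Since
\[
 \tau_p-\tau_{p+1}=(p+1)\Big(\frac1{\nu_p}-\frac1{\nu_{p+1}}\Big)\ge0,
\]
the sequence $\si_p$ increases strictly to $\infty$. Multiplied by $(k+1)/\nu_{k+1}$, condition \eqref{regular} reads $\tau_k-\tau_{k+1}\le D\tau_{k+1}$ for $k\ge1$. So, if it holds, then
\begin{equation}\label{doubling}
 \tau_p\le A\tau_{p+1},\qquad p\ge1,
\end{equation}
with $A=D+1$. Finally, $S_p\le\si_p^{p-j}S_j$ for $j\le p$, and $S_j\le N_j$. Thus $M=S$ satisfies
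\begin{equation}\label{dominated}
 M_0=1,\qquad 0<M_p\le\si_p^{p-j}N_j\quad\text{for }p\ge1,\ 0\le j\le p.
\end{equation}
This is the only property of $S$ that we need.

\subsection{Truncated weight sequences}

For $t\ge\si_1$ let $p(t)$ be the integer $p$ with $\si_p\le t<\si_{p+1}$, and set
\[
 r(t):=\frac{3n\,p(t)}t,\qquad N^t_k:=\prod_{i=1}^k\max\{t,\nu_i\}.
\]
Theorem \ref{main} requires only the values $t=\si_p$, for which $r(t)=3n\tau_p$. We have $N^{\si_1}=N$. Since $\max\{t,\nu_i\}$ increases with $i$ and with $t$,
\begin{equation}\label{algebra}
 t^k\le N^t_k,\qquad N^t_jN^t_k\le N^t_{j+k},\qquad N^s_k\le N^t_k\quad\text{if }s\le t.
\end{equation}

\begin{lemma}\label{weights}
Let $M$ satisfy \eqref{dominated}, let $t\ge\si_1$ and $p=p(t)$. Then $M_p\,t^{-p}N^t_k\le N_k$ for all $k\in\N$.
\end{lemma}

\begin{proof}
Let $j$ be the number of indices $1\le i\le k$ with $\nu_i<t$, so that $N^t_k=t^jN_k/N_j$. As $\nu_{p+1}\ge\si_{p+1}>t$, we have $j\le p$. Hence $M_p\le\si_p^{p-j}N_j\le t^{p-j}N_j$.
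\end{proof}

\section{Spaces of functions and jets}

\subsection{Ultradifferentiable functions}

The space $\cB^{\{N\}}(\R^n)$ consists of all $f\in C^\infty(\R^n)$ for which there are $C,\rho>0$ with $|\p^\al f|\le C\rho^{|\al|}N_{|\al|}$ on $\R^n$ for all $\al$. For a weight matrix $\fN$, the union of these spaces over the members of $\fN$ is $\cB^{\{\fN\}}(\R^n)$.

\subsection{Whitney jets}\label{sec:jets}

Let $E\subseteq\R^n$ be closed and non-empty. A \emph{jet} on $E$ is a family $F=(F^\al)_{\al\in\N^n}$ of continuous real functions on $E$. An \emph{extension} of $F$ is a smooth function $f$ on $\R^n$ with $\p^\al f|_E=F^\al$ for all $\al$. For $a,b\in E$ we write
\[
 T^p_aF(x):=\sum_{|\al|\le p}F^\al(a)\frac{(x-a)^\al}{\al!},\qquad
 (R^p_aF)^\al(b):=F^\al(b)-\p^\al T^p_aF(b).
\]
The jets satisfying \eqref{jet1} and \eqref{jet2} for some $C,\rho$ form the space $\cB^{\{M\}}(E)$.

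We use the norm $|x|:=|x_1|+\cdots+|x_n|$ and denote by $d(x)$ the corresponding distance from $x$ to $E$. If \eqref{jet2} holds for the Euclidean norm, then it also holds for this larger norm.

The constants can be normalized by a dilation. If $F$ satisfies \eqref{jet1} and \eqref{jet2} and $\la>0$, then the jet $\tilde F^\al(x):=C^{-1}\la^{-|\al|}F^\al(x/\la)$ on $\la E$ satisfies them with the constants $1$ and $\rho/\la$. If $\tilde f$ extends $\tilde F$, then $C\tilde f(\la x)$ extends $F$.

\section{Mollifiers and cut-off functions}

\begin{lemma}\label{mollifier}
For each $t\ge\si_1$ there are $\psi_t,\chi_t\in C^\infty(\R^n)$ such that:
\begin{enumerate}
\item $\int\psi_t=1$, $\supp\psi_t\subseteq\{|x|\le r(t)\}$, and $\|\p^\al\psi_t\|_{L^1}\le N^t_{|\al|}$ for all $\al$;
\item $\chi_t=1$ on $\{d\le r(t)\}$, $\supp\chi_t\subseteq\{d\le3r(t)\}$, and $|\p^\al\chi_t|\le N^t_{|\al|}$ for all $\al$.
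\end{enumerate}
\end{lemma}

\begin{proof}
Put $p=p(t)$ and $\la_i=\max\{t,\nu_i\}$. Then
\[
 \sum_{i\ge1}\frac1{\la_i}\le\frac pt+\tau_{p+1}=\frac pt+\frac{p+1}{\si_{p+1}}\le\frac{3p}t.
\]
Let $H_i$ be the uniform probability density on $[-1/\la_i,1/\la_i]$. The infinite convolution $h=H_1*H_2*\cdots$ is a probability measure on $[-3p/t,3p/t]$. The distributional derivative $H_i'$ is a measure of total variation $\la_i$. Therefore
\[
 h^{(k)}=H_1'*\cdots*H_k'*(H_{k+1}*H_{k+2}*\cdots)
\]
is a measure of total variation at most $N^t_k$. As this holds for all $k$, $h$ is a smooth function. By \eqref{algebra}, $\psi_t(x):=h(x_1)\cdots h(x_n)$ satisfies (1). Then $\chi_t:=\psi_t*\mathbf 1_{\{d\le2r(t)\}}$ satisfies (2).
\end{proof}

\section{The extension theorem}

\subsection{Preliminaries}

Let $M$ satisfy \eqref{dominated} and let $A\ge1$. In this subsection $F$ is a jet on $E$ satisfying \eqref{jet1} and \eqref{jet2} with
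\begin{equation}\label{normal}
 C=1,\qquad \rho=\tfrac12e^{-c},\qquad\text{where } c:=45nA.
\end{equation}
We begin with the usual comparison of Taylor polynomials; cf.\ \cite[Proposition 10]{CC}.

\begin{lemma}\label{taylor}
Let $a,b\in E$, $p\ge1$, $q\in\{p-1,p\}$, and $P:=T^q_aF-T^{p-1}_bF$. Then
\[
 |\p^\be P(x)|\le\rho^pM_p\frac{(|x-a|+|a-b|)^{p-|\be|}}{(p-|\be|)!},\qquad x\in\R^n,\ |\be|\le p.
\]
\end{lemma}

\begin{proof}
If $|\be|<p$, then $\p^\be P(a)=(R^{p-1}_bF)^\be(a)$. If $|\be|=p$, then $\p^\be P(a)$ is $F^\be(a)$ or $0$. So the assertion holds for $x=a$. For general $x$ expand $\p^\be P$ at $a$. Since $\sum_{|\ga|=i}|z^\ga|/\ga!=|z|^i/i!$, we get
\[
 |\p^\be P(x)|\le\rho^pM_p\sum_{i=0}^{p-|\be|}\frac{|a-b|^{p-|\be|-i}}{(p-|\be|-i)!}\,\frac{|x-a|^i}{i!},
\]
and the binomial theorem finishes the proof.
\end{proof}

Fix a Borel map $\R^n\to E$, $y\mapsto\hat y$, with $|y-\hat y|\le2d(y)$. For instance, let $\hat y=y$ on $E$, and elsewhere take the first suitable term of a dense sequence in $E$. For $t\ge\si_1$ and $p=p(t)$ define
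\[
 g_t(x):=\int_{\R^n}\psi_t(x-y)\,T^{p-1}_{\hat y}F(x)\,dy.
\]
The coefficients of the polynomial $T^{p-1}_{\hat y}F$ are locally bounded Borel functions of $y$. Hence $g_t$ is smooth and may be differentiated under the integral sign.

\begin{proposition}\label{key}
Let $t\ge\si_1$, $p=p(t)$, and $q\in\{p-1,p\}$. Let $\chi=1$ or $\chi=\chi_s$ with $\si_1\le s\le t$. If $a\in E$ and $|x-a|\le3A\,r(t)$, then
\[
 \big|\p^\al\big(\chi\cdot(g_t-T^q_aF)\big)(x)\big|\le2^{-p}\,3^{|\al|}N_{|\al|},\qquad\al\in\N^n.
\]
\end{proposition}

\begin{proof}
Put $P_y:=T^q_aF-T^{p-1}_{\hat y}F$. Since $\int\psi_t=1$,
\begin{equation}\label{triple}
 \chi(z)\,(T^q_aF-g_t)(z)=\int\chi(z)\,\psi_t(z-y)\,P_y(z)\,dy,\qquad z\in\R^n.
\end{equation}
Only points $y$ with $|x-y|\le r(t)$ contribute to the derivatives at $z=x$. For such $y$, using $|a-\hat y|\le|a-y|+2d(y)\le3|a-y|$, we find
\[
 |x-a|+|a-\hat y|\le4|x-a|+3r(t)\le15A\,r(t)=cp/t.
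\]
Lemma \ref{taylor}, the inequality $(cp)^m/m!\le e^{cp}$, and \eqref{algebra} give
\[
 |\p^\be P_y(x)|\le(\rho e^c)^pM_p\,t^{|\be|-p}\le2^{-p}M_p\,t^{-p}N^t_{|\be|}.
\]
This holds for all $\be$, because $\deg P_y\le p$. Moreover, $|\p^\be\chi|$ and $\|\p^\be\psi_t\|_{L^1}$ are at most $N^t_{|\be|}$. Now apply $\p^\al$ to \eqref{triple} at $z=x$. The product rule yields $3^{|\al|}$ integrals. Each of them is bounded, for some $i+j+k=|\al|$, by
\[
 2^{-p}M_p\,t^{-p}N^t_iN^t_jN^t_k\le2^{-p}M_p\,t^{-p}N^t_{|\al|}\le2^{-p}N_{|\al|},
\]
by \eqref{algebra} and Lemma \ref{weights}.
\end{proof}

\subsection{The extension theorem}\label{sec:main}

The last assertion below, for compact $E$, is \cite[Theorem 5.3]{RS}.

\begin{theorem}[Extension theorem]\label{main}
Let $N$ be a non-quasianalytic weight sequence satisfying \eqref{regular}, let $S$ be its descendant, and let $E\subseteq\R^n$ be closed. Then every $F\in\cB^{\{S\}}(E)$ has an extension in $\cB^{\{N\}}(\R^n)$. In particular, if $N$ belongs to an admissible weight matrix $\fN$, then every $F\in\cB^{\{S\}}(E)$ has an extension in $\cB^{\{\fN\}}(\R^n)$.
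\end{theorem}

\begin{proof}
Take $M=S$ and $A$ as in \eqref{doubling}. By Section \ref{sec:jets} we may assume \eqref{normal}. Set
\begin{equation}\label{series}
 f:=g_{\si_1}+\sum_{p\ge1}f_p,\qquad f_p:=\chi_{\si_p}\,(g_{\si_{p+1}}-g_{\si_p}).
\end{equation}
The first term is the convolution of $\psi_{\si_1}$ with $y\mapsto F^0(\hat y)$. Since $|F^0|\le1$, we have $|\p^\al g_{\si_1}|\le N^{\si_1}_{|\al|}=N_{|\al|}$.

Let $x\in\supp\chi_{\si_p}$ and let $a\in E$ be a point nearest to $x$. By \eqref{doubling},
\[
 |x-a|\le3r(\si_p)\le3A\,r(\si_{p+1}).
\]
So Proposition \ref{key} applies to both terms of
\[
 f_p=\chi_{\si_p}(g_{\si_{p+1}}-T^p_aF)-\chi_{\si_p}(g_{\si_p}-T^p_aF),
\]
and gives $|\p^\al f_p(x)|\le2\cdot2^{-p}\,3^{|\al|}N_{|\al|}$. Consequently the series \eqref{series} converges uniformly on $\R^n$ with all derivatives, and $|\p^\al f|\le3^{|\al|+1}N_{|\al|}$.

Every $\chi_t$ equals $1$ near $E$. Hence the partial sum $g_{\si_1}+f_1+\cdots+f_{p-1}$ equals $g_{\si_p}$ near $E$. For $a\in E$ and $p\ge\max\{1,|\al|\}$, Proposition \ref{key} with $\chi=1$, $q=p$, and $x=a$ gives
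\[
 |\p^\al g_{\si_p}(a)-F^\al(a)|\le2^{-p}\,3^{|\al|}N_{|\al|}.
\]
Letting $p\to\infty$ we obtain $\p^\al f(a)=F^\al(a)$.
\end{proof}

\begin{remark}
Undoing the dilation, we see that a jet with constants $C,\rho$ has an extension with $|\p^\al f|\le3C(K\rho)^{|\al|}N_{|\al|}$, where $K=6e^{45nA}$ is independent of $E$. For fixed $E$ and $\rho$ the extension depends linearly on $F$. This recovers the extension operators of \cite[Remark 5.4]{RS}.
\end{remark}

\subsection{Arbitrary non-quasianalytic weight sequences}

Condition \eqref{regular} served only to make consecutive scales comparable. If it fails, we insert intermediate scales.

\begin{theorem}\label{general}
Let $N$ be a non-quasianalytic weight sequence and let $M$ satisfy \eqref{dominated}, for instance $M=S$. Then, for every closed $E\subseteq\R^n$, every $F\in\cB^{\{M\}}(E)$ has an extension in $\cB^{\{N\}}(\R^n)$.
\end{theorem}

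\begin{proof}
We may assume \eqref{normal} with $A=2$. Fix $p\ge1$ and let $m\ge1$ be minimal with $2^m\si_p\ge\si_{p+1}$. Put $t_i:=2^i\si_p$ for $0\le i<m$, and $t_m:=\si_{p+1}$. The radii $r_i:=r(t_i)$ satisfy $r_i=2^{-i}r_0$ and $r_i\le2r_{i+1}$ for $i<m$. In \eqref{series} we now take
\[
 f_p:=\sum_{i<m}\chi_{t_i}\,(g_{t_{i+1}}-g_{t_i}).
\]
This still equals $g_{\si_{p+1}}-g_{\si_p}$ near $E$. So the proof of Theorem \ref{main} goes through once we show that
\begin{equation}\label{block}
 |\p^\al f_p(x)|\le6\cdot2^{-p}\,3^{|\al|}N_{|\al|},\qquad x\in\R^n.
\end{equation}

Let $a\in E$ be nearest to $x$ and put $G_i:=g_{t_i}-T^p_aF$. The indices $i<m$ with $d(x)<r_i$ form an initial segment $0\le i<\ell$, and for them $\chi_{t_i}=1$ near $x$. If $d(x)>3r_i$, then $\chi_{t_i}=0$ near $x$. The remaining set $I:=\{i<m:r_i\le d(x)\le3r_i\}$ has at most two elements. Near $x$ we thus have
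\[
 f_p=G_\ell-G_0+\sum_{i\in I}(\chi_{t_i}G_{i+1}-\chi_{t_i}G_i).
\]
If $\ell=0$, the first two terms cancel; otherwise $d(x)<r_{\ell-1}\le\min\{r_0,2r_\ell\}$. For $i\in I$ we have $d(x)\le3r_i\le6r_{i+1}$. Since $p(t_i)\in\{p,p+1\}$, Proposition \ref{key} applies to each of the at most six terms, and \eqref{block} follows.
\end{proof}

In particular, the sufficiency part of the theorem of Chaumat and Chollet \cite{CC} holds without moderate growth and without log-convexity of $M_k/k!$ or $N_k/k!$.

\begin{corollary}
Let $M_k=\mu_0\cdots\mu_k$ and $N_k=\nu_0\cdots\nu_k$ be weight sequences with $\mu_k\lesssim\nu_k$ and $\sum_{i\ge k}1/\nu_i\lesssim k/\mu_k$ for $k\ge1$. Then, for every closed $E\subseteq\R^n$, every $F\in\cB^{\{M\}}(E)$ has an extension in $\cB^{\{N\}}(\R^n)$.
\end{corollary}

\begin{proof}
The assumptions give $\tau_k\lesssim k/\mu_k$, that is, $\mu_k\lesssim\si_k$. Hence $\cB^{\{M\}}(E)\subseteq\cB^{\{S\}}(E)$, and Theorem \ref{general} applies.
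\end{proof}

\subsection{Characterization of the extension property}

Condition \eqref{dominated} is a form of the condition of Schmets and Valdivia; compare the optimal sequence of Schindl \cite{Schindl}. Their theorem supplies the converse of Theorem \ref{general}.

\begin{theorem}\label{char}
Let $M$ and $N$ be weight sequences such that $N$ is non-quasianalytic and $\liminf_k(M_k/k!)^{1/k}>0$. The following are equivalent:
\begin{enumerate}
\item For all $n$ and all closed $E\subseteq\R^n$, every $F\in\cB^{\{M\}}(E)$ has an extension in $\cB^{\{N\}}(\R^n)$.
\item This holds for $n=1$ and $E=\{0\}$.
\item There is $B\ge1$ such that $M_p\le B^p\si_p^{p-j}N_j$ for all $p\ge1$ and $0\le j\le p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{general}, applied to the sequence $B^{-p}M_p$, shows that (3) implies (1). Trivially (1) implies (2).

Assume (2) and put $\theta_p:=p/\sum_{i\ge p}\nu_i^{-1}$. By \cite[Theorem 1.1]{SV}, in the form given in \cite[Theorem 4.1]{NRS}, under our assumptions (2) implies that there is an integer $s\ge1$ with
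\[
 \sup_{0\le j<p}\Big(\frac{M_p}{s^pN_j}\Big)^{1/(p-j)}\lesssim\theta_p,\qquad p\ge1.
\]
So $M_p\le B^p\theta_p^{p-j}N_j$ for $j<p$ and some $B\ge1$. Extending the jet $(M_p)_p$ and enlarging $B$, we also get $M_p\le B^pN_p\le B^p\nu_p^{p-j}N_j$ for $j\le p$. Since $1/\si_p=1/\nu_p+1/\theta_p$, we have $\min\{\nu_p,\theta_p\}\le2\si_p$. Thus (3) holds with $2B$ in place of $B$.
\end{proof}

\end{document}
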